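\documentclass[11pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hi}{\mathsf H}
\newcommand{\lo}{\mathsf L}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{Algorithmic Collusion in Competitive Dynamic Pricing:\\
Independent UCB Sellers Correlate Their Own Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sellers who set prices with the upper confidence bound (UCB) algorithm,
tuned to the horizon $T$ in the textbook way. Each seller sees only her own noisy
profits, the Gaussian noise is independent across sellers, and there is no shared
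randomness. We prove, in two settings and at every noise level, that these sellers
collude with probability tending to one as $T$ grows. The first setting has any
number of asymmetric sellers, finite price menus, and aggregative demand such as
logit. Suppose each algorithm has first learned its Nash price against equilibrium
rivals, and some other prices would make every seller better off. Then within
$O(\log T)$ periods the sellers move to such prices and keep them until $T$. The
second setting needs no initial training. In every two-price duopoly that is a
prisoner's dilemma, both sellers charge the high price in every period after
$(\log T)^3$. Earlier proofs of collusion by UCB assumed noiseless profits, and
simulations suggested that enough noise restores competition. Our results show
that the correlated experimentation behind conjectural variations can be produced
by the learning rule alone.
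\end{abstract}

\section{Introduction}

Pricing software learns demand by trying prices, and it often does so without
observing competitors. What such a program learns depends on what its rivals were
charging at the moment of each experiment. If price increases tend to coincide,
every seller sees little loss of demand from raising her price, and all of them
may settle above the competitive level.

\citet{LW} make this mechanism precise for sellers who fit linear demand to local
experiments. They show that prices converge to a conjectural variations (CV)
equilibrium, with conjectures determined by the correlation of the experiments and
by which rival prices are observed. In their model the correlation is an input. It
comes from shared software or common schedules, and without it the limit is the
Nash equilibrium. This leaves open the question that matters most for competition
policy: if standard algorithms choose their own experiments and share nothing, do
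the experiments stay independent?

The best-known evidence concerns UCB. \citet{HMP} found in simulations that UCB
sellers synchronize and reach supra-competitive prices when demand noise is small,
and reach Nash prices when it is large. Their theorem, and its generalization by
\citet{DPS}, concern identical sellers with noiseless profits, who come to act in
lockstep. Independent noise destroys lockstep, so one might expect it to restore
competition in the long run.

We prove the opposite for the fixed-horizon UCB algorithm.
Theorem~\ref{thm:general} covers any number of asymmetric sellers with finite
price menus and aggregative demand. It starts the market in the position that
seems most favorable to competition: each algorithm has been run against rivals
who charge equilibrium prices, and has correctly learned to charge its own
equilibrium price. We show that when these algorithms meet, they leave the
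equilibrium with probability tending to one. They move to prices at which every
seller earns strictly more, and they never change prices again.

Theorem~\ref{thm:pd} removes the initial training in the benchmark model of this
literature, a duopoly with a low and a high price. For every prisoner's dilemma,
every noise level and every pair of exploration constants, the sellers spend all
but $(\log T)^3$ periods at the high price with probability tending to one.
Corollary~\ref{cor:cv} shows that their data then display the conjecture needed to
support the high price as a CV equilibrium.

The two theorems have a common cause. A UCB seller stays at a price for as long as
its index exceeds her next-best index, so the next-best index acts as an
aspiration level. Near the equilibrium, optimism keeps every aspiration slightly
above the equilibrium profit, and all sellers keep experimenting. Their
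experiments coincide many times by chance. Each coincidence at mutually profitable
prices may become permanent, and one of them does.

Section~\ref{sec:main} states the model and results, and
Section~\ref{sec:intuition} explains the proofs. Section~\ref{sec:discussion}
discusses what the results do and do not cover. Section~\ref{sec:examples} treats
linear and logit demand. The proofs are in the Appendix.

\subsection{Related Literature}

\textbf{Bandit Algorithms and Collusion.}
The closest papers are \citet{HMP} and \citet{DPS}. The idea that UCB correlates
experiments is due to the former. The latter show that symmetric deterministic
bandit algorithms collude in a prisoner's dilemma with deterministic payoffs, and
they examine small asymmetries such as random tie-breaking. \citet{BDO} observe
supra-competitive prices under UCB in simulations of several demand systems. They
also prove that mean-based algorithms eliminate dominated prices, a result that
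\citet{NZ} extend to a larger class of learners. Theorem~\ref{thm:pd} shows that
fixed-horizon UCB does not have this property. To our knowledge, our theorems are
the first to prove collusion by UCB under independent noise.

For Q-learning, \citet{CCDP} and \citet{AFP} give simulation evidence of
supra-competitive prices. \citet{BM} analyze a continuous-time approximation in
which value estimates become coupled. We analyze the stochastic process itself,
over the whole horizon.

\textbf{Misspecified Demand Learning and Conjectural Variations.}
\citet{CHK} show that least-squares sellers who ignore competitors can end at many
different prices. \citet{BFW} show that correlation can arise endogenously in the
fluid limit of this model after an initial exploration phase, and \citet{WZ} study
the role of continued exploration. \citet{LW} characterize the limit for a given
correlation structure, and our Corollary~\ref{cor:cv} uses their formula for the
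conjecture.

\textbf{Aspirations and Index Policies.}
That satisficing players with adaptive aspirations tend to cooperate is a classical
idea; see \citet{KMRV}. Our sellers do not satisfice by design, and their
aspirations come from the confidence bounds. The decreasing level that we attach
to an index policy resembles the prevailing charge of \citet{Weber}.

\section{Main Results}\label{sec:main}

\subsection{The Dynamic Pricing Game}

There are $n$ sellers and $T$ periods. In each period, seller $i$ chooses a price
from a finite menu $\mathcal P_i$ with at least two elements. At the price vector
$\bp$ she earns $r_i(\bp)+\varepsilon$, where $r_i$ is her mean profit. The shock
$\varepsilon$ is a centered Gaussian variable whose variance $\sigma_{ia}^2>0$ may
depend on the seller and on her own price $a$. Shocks are independent across
sellers and periods. For example, if demand is $\lambda_i(\bp)$ plus a Gaussian
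shock, then revenue has this form with $r_i(\bp)=p_i\lambda_i(\bp)$. A seller
observes only her own prices and profits.

\subsection{Algorithm: Upper Confidence Bounds}

Put $\ell=\log T$. Let $N_{ia}$ be the number of times seller $i$ has charged $a$,
and let $\hat r_{ia}$ be her average realized profit in those periods. In each
period she charges the price with the largest index
\[
I_{ia}=\hat r_{ia}+\sqrt{\gamma_i\ell/N_{ia}} ,
\]
where $\gamma_i>0$ is her exploration constant. Untried prices have infinite index
and are tried in any fixed order.

This is the fixed-horizon UCB algorithm of \citet[Chapter~7]{LS}, who take
$\gamma_i=4$ for noise of unit variance. Against rivals with fixed prices, it
charges suboptimal prices only $O(\log T)$ times, with probability tending to one.
Throughout, the market and the constants $\gamma_i$ are fixed while $T\to\infty$.

\subsection{Main Theorem: Collusion from a Competitive Start}

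\begin{assumption}[Aggregative substitutes]\label{as:agg}
There are functions $\phi_j:\mathcal P_j\to\mathbb R$ such that, for every seller
$i$ and own price $p_i$, the profit $r_i(p_i,\bp_{-i})$ is a strictly increasing
function of $\sum_{j\ne i}\phi_j(p_j)$.
\end{assumption}

Fix a pure Nash equilibrium $\bp^0$ of the one-period game. Call $\bp$
\emph{collusive} if $r_i(\bp)>r_i(\bp^0)$ for every $i$. The word describes the
outcome only, since our sellers make no threats or agreements.

\begin{assumption}\label{as:room}
Some price vector is collusive. Moreover, $r_i(\bp)\ne r_i(\bp^0)$ whenever
$p_i\ne p_i^0$.
\end{assumption}

The first part says that there is something to gain, and the second excludes ties.

A \emph{competitive start of length $M$} means that, in the first
$\lceil M\ell\rceil$ periods, each seller runs her algorithm against rivals fixed
at $\bp^0_{-i}$. Afterwards the algorithms keep their data and face one another.
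The start can be read as offline training on the prevailing market, or as a test
of each algorithm in isolation. With probability tending to one, each seller
spends all but a fraction $O(1/M)$ of it at her equilibrium price.

\begin{theorem}\label{thm:general}
Suppose Assumptions~\ref{as:agg} and~\ref{as:room} hold. There is $M_0$ such that,
for every $M\ge M_0$, there is a constant $C_M$ with the following property. After
a competitive start of length $M$, with probability tending to one as
$T\to\infty$, the sellers charge one and the same collusive price vector in every
period $t$ with $C_M\log T\le t\le T$.
\end{theorem}

\subsection{Collusion without Initial Data}

Now let two sellers choose between a low price $\lo$ and a high price $\hi$,
starting with no data. Write each seller's own price first, and suppose that
\begin{equation}\label{eq:pd}
r_i(\lo,\hi)>r_i(\hi,\hi)>r_i(\lo,\lo)>r_i(\hi,\lo),\qquad i=1,2 .
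\end{equation}
The low price is then strictly dominant.

\begin{theorem}\label{thm:pd}
Suppose \eqref{eq:pd} holds. For all noise variances and exploration constants,
with probability tending to one as $T\to\infty$, both sellers charge $\hi$ in every
period $t$ with $(\log T)^3<t\le T$.
\end{theorem}

For two-point experiments under bandit feedback, the conjecture of seller $i$ in
\citet[Example~1]{LW} is a difference of conditional probabilities. Its empirical
version is
\[
\widehat A_{ij}=\widehat{\mathbb P}(p_j=\hi\mid p_i=\hi)
-\widehat{\mathbb P}(p_j=\hi\mid p_i=\lo),
\]
where $\widehat{\mathbb P}$ is the frequency over the $T$ periods. A seller who
expects a price cut to be matched with probability $A$ is willing to stay at $\hi$
exactly when
\[
A\ge A_i^\star:=\frac{r_i(\lo,\hi)-r_i(\hi,\hi)}{r_i(\lo,\hi)-r_i(\lo,\lo)}>0 .
\]

\begin{corollary}\label{cor:cv}
Under the conditions of Theorem~\ref{thm:pd}, with probability tending to one,
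$\widehat A_{ij}\ge A_i^\star-o(1)$ for both sellers.
\end{corollary}

\section{Proof Intuition}\label{sec:intuition}

Call a seller's second-largest index her \emph{level} $w_i$. Only the index of the
price in use changes, so the level never rises. While she charges $a$, her
\emph{surplus} $N_{ia}(I_{ia}-w_i)$ moves like a random walk. Its drift is her mean
profit minus her level, plus a nonnegative contribution from the confidence term.
She changes price when the surplus becomes negative. If all sellers happen to
charge a vector that pays each of them more than her level, all the drifts are
positive, and with positive probability nobody ever moves again.

Consider a competitive start. The index of the equilibrium price exceeds the
equilibrium profit by about $\sqrt{\gamma_i\ell/t}$, and the level follows this
index down. So every seller keeps retesting her other prices. In a window of order
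$\ell$ periods, each makes order $\ell$ tests, and many of them coincide. More
noise lowers the chance that one coincidence becomes permanent, but the number of
coincidences grows with $T$ regardless.

We must also exclude a continuing price war in which sellers take turns gaining at
one another's expense. A price that loses money relative to the equilibrium is
used often only if it also earns money at times when the rivals' aggregate is
higher. Following this chain upward ends at a collusive vector. Hence a market
that rarely visits collusive vectors must stay near the equilibrium.

Without initial data there is a further difficulty. Levels start high. A seller
whose level is just above her collusive profit can stay at the high price for a
very long time and then undercut. Experiments after a late collapse are rare, and
may be too rare to coincide. A heuristic count shows that a collapse at time
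$\Lambda$ is followed by about $\ell^{3/2}\Lambda^{-1/2}$ coincidences, so we need
$\Lambda$ well below $\ell^3$. We obtain this from a symmetry of UCB: adding a
constant to all of a seller's profits shifts her level and leaves her prices
unchanged. The level is therefore unlikely to lie much closer than $\ell^{-1/2}$ to
the collusive profit, and any collapse occurs by a time close to $\ell^2$.

\section{Discussion on Assumptions and Implications}\label{sec:discussion}

\textbf{Implications.}
Two natural safeguards are to keep pricing algorithms separate and to test each
one in isolation. The sellers in Theorem~\ref{thm:general} share no data, seed or
schedule of experiments, and each has passed such a test. They collude
nevertheless. An independent design imposed from outside, as in \citet{LW}, is
thus a stronger requirement than independent operation.

\textbf{The confidence parameter.}
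The proofs use the horizon only in \eqref{eq:E1} below. They remain valid with
$\log T$ replaced by any parameter $\ell\to\infty$ such that $\log\log T=o(\ell)$.
It is essential to our argument that $\ell$ stays fixed during play. We make no
claim about the anytime rule of \citet{ACF}, in which the index of an unused price
keeps growing.

\textbf{Limits of the results.}
The theorems are asymptotic, and the large parameter is only $\log T$. With heavy
noise the probability of collusion may be small at moderate horizons, so there is
no conflict with the simulations of \citet{HMP}, which also use a different variant
of UCB. Theorem~\ref{thm:general} does not say which collusive vector is reached,
and on a fine menu the gain may be small. It also requires a start of length
proportional to $\log T$. We have proved collusion without initial data only for
two sellers and two prices.

\section{Demand Function Examples}\label{sec:examples}

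Let $r_i(\bp)=p_i\lambda_i(\bp)$ with positive prices. In any duopoly where demand
is strictly increasing in the rival's price, Assumption~\ref{as:agg} holds with
$\phi_j(p)=p$. For more sellers we consider two standard models.

\noindent\textbf{Linear Demand Model}: If
$\lambda_i(\bp)=\alpha_i-b_ip_i+g_i\sum_{j\ne i}\nu_jp_j$ with $g_i,\nu_j>0$, take
$\phi_j(p)=\nu_jp$.

\noindent\textbf{MNL Demand Model}: If
$\lambda_i(\bp)=e^{\alpha_i-b_ip_i}/(1+\sum_je^{\alpha_j-b_jp_j})$, take
$\phi_j(p)=-e^{\alpha_j-b_jp}$. No bound on market shares is needed.

In both models, let $\bp^0$ be an interior equilibrium of the game with continuous
prices. Own-price derivatives of profit vanish there and cross-price derivatives
are positive, so a small common price increase benefits every seller.
Assumption~\ref{as:room} therefore holds, barring ties, for any menus containing
$\bp^0$ and such an increase. The menus may also contain prices below $\bp^0$.

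For Theorem~\ref{thm:pd}, take $\lambda_i=\alpha-bp_i+gp_j$ with $0<g<b$. Let
$\lo=\alpha/(2b-g)$ be the Nash price and $\hi=\alpha/(2b-2g)$ the joint-monopoly
price. The best reply to $\hi$ is closer to $\lo$ than to $\hi$, because
$\lo>\alpha/(2b)$. This gives the first inequality in \eqref{eq:pd}, and the other
two follow from the definitions of $\hi$ and $\lo$. So with these two prices, UCB
sellers reach the joint-monopoly outcome in every symmetric linear duopoly.

\section{Conclusion}

Independent noise does not prevent fixed-horizon UCB sellers from colluding. They
leave a competitive equilibrium that each of them has correctly learned, and in the
two-price duopoly they reach the collusive outcome from no data at all. Three
questions remain: whether the second conclusion holds in larger markets, which
collusive prices are selected on a fine menu, and what happens under anytime
confidence bounds.

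\begin{thebibliography}{99}\small
\bibitem[Asker et~al.(2022)]{AFP} Asker, J., Fershtman, C., and Pakes, A. (2022).
Artificial intelligence, algorithm design, and pricing. \emph{AEA Papers and
Proceedings}, 112:452--456.
\bibitem[Auer et~al.(2002)]{ACF} Auer, P., Cesa-Bianchi, N., and Fischer, P.
(2002). Finite-time analysis of the multiarmed bandit problem. \emph{Machine
Learning}, 47:235--256.
\bibitem[Baek et~al.(2026)]{BFW} Baek, J., Farias, V.~F., and Wu, F. (2026).
Misspecified estimate-then-optimize leads to supra-competitive prices.
arXiv:2605.16064.
\bibitem[Banchio and Mantegazza(2023)]{BM} Banchio, M. and Mantegazza, G. (2023).
Artificial intelligence and spontaneous collusion. arXiv:2202.05946.
\bibitem[Bichler et~al.(2024)]{BDO} Bichler, M., Durmann, J., and Oberlechner, M.
(2024). Online optimization algorithms in repeated price competition: Equilibrium
learning and algorithmic collusion. arXiv:2412.15707.
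\bibitem[Calvano et~al.(2020)]{CCDP} Calvano, E., Calzolari, G., Denicol\`o, V.,
and Pastorello, S. (2020). Artificial intelligence, algorithmic pricing, and
collusion. \emph{American Economic Review}, 110(10):3267--3297.
\bibitem[Cooper et~al.(2015)]{CHK} Cooper, W.~L., Homem-de-Mello, T., and Kleywegt,
A.~J. (2015). Learning and pricing with models that do not explicitly incorporate
competition. \emph{Operations Research}, 63(1):86--103.
\bibitem[Douglas et~al.(2026)]{DPS} Douglas, C., Provost, F., and Sundararajan, A.
(2026). The illusion of collusion. arXiv:2411.16574.
\bibitem[Feller(1971)]{Feller} Feller, W. (1971). \emph{An Introduction to
Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley.
\bibitem[Hansen et~al.(2021)]{HMP} Hansen, K.~T., Misra, K., and Pai, M.~M. (2021).
Algorithmic collusion: Supra-competitive prices via independent algorithms.
\emph{Marketing Science}, 40(1):1--12.
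\bibitem[Karandikar et~al.(1998)]{KMRV} Karandikar, R., Mookherjee, D., Ray, D.,
and Vega-Redondo, F. (1998). Evolving aspirations and cooperation. \emph{Journal of
Economic Theory}, 80(2):292--331.
\bibitem[Lattimore and Szepesv\'ari(2020)]{LS} Lattimore, T. and Szepesv\'ari, C.
(2020). \emph{Bandit Algorithms}. Cambridge University Press.
\bibitem[Light and Wang(2026)]{LW} Light, B. and Wang, W. (2026). Conjectural
variations in competitive dynamic pricing: A learning foundation via
experimentation design and feedback structure. arXiv:2602.12888.
\bibitem[Nisan and Zerah(2026)]{NZ} Nisan, N. and Zerah, E. (2026).
Domination-avoiding learning agents cannot collude. arXiv:2606.01275.
\bibitem[Weber(1992)]{Weber} Weber, R. (1992). On the Gittins index for multiarmed
bandits. \emph{Annals of Applied Probability}, 2(4):1024--1033.
\bibitem[Wu and Zeevi(2026)]{WZ} Wu, Y. and Zeevi, A. (2026). Oblivious learning
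and collusive pricing. arXiv:2606.05363.
\end{thebibliography}

\appendix

\section{Notation and Preliminary Lemmas}

\textbf{Notation.}
Time $t$ is the end of period $t$. A seller is \emph{on} price $a$ at time $t$ if
she charges $a$ in period $t+1$. We write w.h.p.\ for ``with probability tending to
one.'' The positive constants $c,C$ do not depend on $T$ and may change from line
to line, and $x\asymp y$ means $cy\le x\le Cy$. All inequalities are asserted for
large $T$. We ignore rounding of large quantities to integers.

Let $\varepsilon_{ia}^k$ be the shock seller $i$ receives the $k$th time she
charges $a$. At any stopping time, the unused shocks are independent of each other
and of the past. Put $b_i(N)=\sqrt{\gamma_i\ell N}$. Let $\mathcal E$ be the event
that, for all $i$ and $a$,
\begin{align}
\Big|\sum_{k\le N}\varepsilon_{ia}^k\Big|&\le \tfrac18\,b_i(N)
&&\text{for all }N\le T,\label{eq:E1}\\
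\Big|\sum_{N<k\le N+m}\varepsilon_{ia}^k\Big|&\le C\sqrt{m\log\ell}
&&\text{for all }N+m\le \ell^4 .\label{eq:E2}
\end{align}
By the maximal inequality on dyadic blocks, \eqref{eq:E1} fails with probability
$O(e^{-c\ell}\log T)$. A union bound handles \eqref{eq:E2} when $C$ is large. So
$\mathcal E$ holds w.h.p., and all pathwise statements below are made on
$\mathcal E$. We often use \eqref{eq:E2} together with
$\sqrt{m\log\ell}\le xm+x^{-1}\log\ell$, valid for all $x>0$.

For a number $v$, put $\Phi_{ia}(v)=N_{ia}(I_{ia}-v)$. This is the total profit at
price $a$, plus $b_i(N_{ia})$, minus $vN_{ia}$. One use of $a$, with mean profit
$r$ and shock $\varepsilon$, therefore changes $\Phi_{ia}(v)$ by
\begin{equation}\label{eq:step}
r+\varepsilon+\beta-v,\qquad\text{where }
0\le\beta:=b_i(N_{ia}+1)-b_i(N_{ia})\le\tfrac12\sqrt{\gamma_i\ell/N_{ia}} .
\end{equation}
The same use changes the index by $(r+\varepsilon+\beta-I_{ia})/(N_{ia}+1)$.

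The \emph{level} $w_i$ is seller $i$'s second-largest index. It is nonincreasing. A
\emph{stint} is a maximal run of periods in which she charges one price $a$. During
a stint the level is constant and the \emph{surplus} $\Phi_{ia}(w_i)$ is
nonnegative. The stint ends, and she \emph{switches}, when \eqref{eq:step} takes
the surplus below zero.

\begin{lemma}\label{lem:basic}
Suppose that at a time $t\le\ell^4$ some index of seller $i$ is at most a constant.
Then all her counts are at least $c\ell$ and all her indices are bounded. With
$\zeta=C\sqrt{\log\ell}/\min_aN_{ia}(t)$:
\begin{enumerate}
\item[(a)] every index is at least $w_i(t)-\zeta$, and a switch at time $t$ lowers
the level by at most $\zeta$;
\item[(b)] $w_i(t)\ge\min_{u\le t}I_{ia}(u)-\zeta$ for every price $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:E1}, an index is bounded exactly when its count is at least of order
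$\ell$. Just before the latest use of the price in the hypothesis, its index was
bounded and was the largest. So all counts were at least $c\ell$.

Now take any price $a'$, and let $u$ be the time just before its latest use. By
\eqref{eq:E2}, that use changed its index by at most $\zeta$. Hence
$I_{ia'}(t)\ge\max_aI_{ia}(u)-\zeta$. Since $w_i(u)\ge w_i(t)$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $X_k$ be the partial sums of independent $N(0,\sigma^2)$ variables.
\begin{enumerate}
\item[(a)] $\mathbb P(X_1,\dots,X_m\ge0,\ X_m\le4\sigma\sqrt m)\ge1/(4\sqrt m)$.
\item[(b)] $\mathbb P(\sup_k(X_k-dk)>x)\le e^{-2dx/\sigma^2}$ for $d,x>0$. In
particular, for fixed $x$ and $d>0$, the event that $X_k\ge x-dk$ for all $k\ge1$
has positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ with $X_k<0$. For a symmetric continuous walk, Sparre
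Andersen's theorem gives $\mathbb P(\tau>m)=\binom{2m}{m}4^{-m}$
\citep[Chapter~XII]{Feller}, which is at least $1/(2\sqrt m)$. By optional
stopping,
$\mathbb E[X_m;\tau>m]=\mathbb E[|X_\tau|;\tau\le m]\le\sigma$, because the mean
excess of a centered Gaussian variable over a nonnegative threshold is at most
$\sigma$. Markov's inequality now gives (a). The bound in (b) follows from the
exponential martingale. For the last claim, take the first step large and apply the
bound to $-X$.
\end{proof}

\textbf{Trials.}
We repeatedly use the following form of the Chernoff bound. Suppose trials start at
stopping times, each is decided before the next starts, and each succeeds with
conditional probability at least $q$. Then the probability that $k$ trials take
place and fewer than $qk/2$ of them succeed is at most $e^{-qk/8}$. If the shocks
used so far violate \eqref{eq:E1} or \eqref{eq:E2}, we count the current trial as a
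success and start no more trials. This changes nothing on $\mathcal E$, and it
allows us to use these bounds when estimating $q$.

\begin{lemma}[Lock-in]\label{lem:lock}
Let $u$ be a stopping time, let $\ell^{-0.6}\le\delta\le1$, and put
$m=\delta^{-2}\log^2\ell$. Let $\mathcal C$ be a set of price vectors. W.h.p.\ the
following holds. If $r_i(\bp)\ge w_i(u)+\delta$ for all $i$ and all
$\bp\in\mathcal C$, and vectors in $\mathcal C$ are charged in more than
$m^{1+n/2}\log\ell$ periods between $u$ and a time $t\le\ell^3$, then one vector in
$\mathcal C$ is charged in every period from $t$ to $T$.
\end{lemma}

\begin{proof}
Regard each run of consecutive periods after $u$ at one vector $\bp\in\mathcal C$
as a trial, which succeeds if it lasts $m$ periods. During the run, each seller's
surplus has increments at least $\delta+\varepsilon$. By Lemma~\ref{lem:walk}(a)
and independence across sellers, the success probability is at least
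$(16m)^{-n/2}$. So w.h.p.\ there are fewer than $m^{n/2}\log\ell$ failures before
the first success. Under the hypothesis, a successful run has therefore started by
time $t$.

This run never ends. After $k\ge m$ of its periods, each surplus is at least
$\delta k-C\sqrt{k\log\ell}>0$, as long as the count is at most $\ell^4$. For
larger counts, at most $\ell^3$ of the observations precede the run. Then
\eqref{eq:E1} shows that the index is at least $r_i(\bp)-C/\ell>w_i(u)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Adding a constant to a seller's profits does not change her prices, so assume
$r_i(\bp^0)=0$. Write $I_{i0}$ and $N_{i0}$ for the index and count of $p_i^0$. Let
$t_0=M\ell$, and let $\bar\tau$ be the time at which collusive vectors have been
charged in $\sqrt\ell$ periods after $t_0$. The constants $c,C$ in this proof do not
depend on $M$.

\textbf{Step 1: until $\bar\tau$, the market stays near the equilibrium.}
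We first show that if $\bp\ne\bp^0$ is not collusive, then some seller has
$p_i\ne p_i^0$ and $r_i(\bp)<0$. Suppose not. By Assumption~\ref{as:room}, each of
the $k\ge1$ sellers with $p_i\ne p_i^0$ has
$r_i(\bp)>0\ge r_i(p_i,\bp^0_{-i})$. Put $\Delta_i=\phi_i(p_i)-\phi_i(p_i^0)$ and
$\Delta=\sum_i\Delta_i$. Assumption~\ref{as:agg} gives $\Delta-\Delta_i>0$ for each
of these sellers. Summing, $(k-1)\Delta>0$, so $\Delta>0$. The remaining sellers
then also earn more than zero, and $\bp$ is collusive, a contradiction.

We claim that, if $M_0$ is large, then up to time $\bar\tau$
\begin{equation}\label{eq:near}
N_{ia}\le C\ell\quad(a\ne p_i^0),\qquad
\tfrac34\sqrt{\gamma_i\ell/N_{i0}}\le I_{i0}\le\tfrac54\sqrt{\gamma_i\ell/N_{i0}} .
\end{equation}
We use induction on time. Suppose that every $I_{i0}$ has been positive so far. A
price $a\ne p_i^0$ has then been charged only when its index was positive. By
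\eqref{eq:E1}, the mean profits from its uses add up to at least
$-\frac98b_i(N_{ia})-C$. Each use has a mean profit that is either positive or at
most $-c$. Hence
\begin{equation}\label{eq:finance}
N_{ia}\le C(\ell+N_{ia}^+),
\end{equation}
where $N_{ia}^+$ counts the uses with positive mean profit. None of these occurs by
time $t_0$, since $\bp^0$ is an equilibrium.

Let $K_{\bp}$ count the periods after $t_0$ at the vector $\bp$, and put
$\phi(\bp)=\sum_j\phi_j(p_j)$. If $\bp\ne\bp^0$ is not collusive, choose $i$ as
above. Every use of $p_i$ with positive mean profit occurs at a vector
$\bp'\ne\bp^0$ with $\phi(\bp')>\phi(\bp)$. So \eqref{eq:finance} gives
\[
K_{\bp}\le C\Big(\ell+\sum_{\bp'\ne\bp^0:\ \phi(\bp')>\phi(\bp)}K_{\bp'}\Big).
\]
For collusive vectors, $K_{\bp}\le\sqrt\ell$. Downward induction on $\phi$ gives
$K_{\bp}\le C\ell$ for all $\bp\ne\bp^0$. With \eqref{eq:finance}, this proves the
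first bound in \eqref{eq:near}.

The mean profits at $p_i^0$ are zero up to time $t_0$. After $t_0$, their sum is at
most $C\ell$ in absolute value, while $N_{i0}\ge(M-C)\ell$. For large $M_0$ the sum
is at most $\frac18b_i(N_{i0})$ in absolute value, and \eqref{eq:E1} gives the
second part of \eqref{eq:near}. This completes the induction.

Before $t_0$, seller $i$ charges $p_i^0$ at some time when $N_{i0}\ge t_0/2$. Hence
$w_i(t_0)\le C/\sqrt M$. For large $M_0$, Lemma~\ref{lem:lock} applies with
$u=t_0$, a constant $\delta$, and $\mathcal C$ the set of collusive vectors. It
remains to find a constant $J$ such that $\bar\tau\le Jt_0$ w.h.p. From now on we
consider times in $[t_0,Jt_0]$ before $\bar\tau$, and $C'$ denotes a constant that
may depend on $J$ and $M$.

\textbf{Step 2: all sellers are often close to switching.}
By Lemma~\ref{lem:basic}(b) and \eqref{eq:near},
$w_i\ge\frac34\sqrt{\gamma_i\ell/N_{i0}}-o(1)$. By \eqref{eq:step}, a use of
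$p_i^0$ therefore changes the surplus by at most $\varepsilon+g-2d$. Here
$d=c/\sqrt{JM}$, and $g$ is the positive part of the mean profit. The values of $g$
add up to at most $C\ell$.

The surplus at time $t_0$ is at most $C\sqrt M\ell$. By Lemma~\ref{lem:basic}(a),
each later stint at $p_i^0$ begins with surplus at most $C'\sqrt{\log\ell}$. Define
$y$ and $z$ by starting from $y=0$ and $z=C\sqrt M\ell$ at time $t_0$, and updating
\[
y\leftarrow(y+\varepsilon-d)^+,\qquad z\leftarrow(z+g-d)^+
\]
at each use of $p_i^0$. Whenever seller $i$ is on $p_i^0$, her surplus is at most
$C'\sqrt{\log\ell}+y+z$.

When $N_{i0}=k$, the value of $y$ is at most
$\max_{k'\le k}\sum_{k'<l\le k}(\varepsilon^l_{i0}-d)$. By Lemma~\ref{lem:walk}(b)
and Markov's inequality, w.h.p.\ this exceeds $\sqrt{\log\ell}$ for only $o(\ell)$
values of $k\le Jt_0$. The variable $z$ is positive for at most
$(C\sqrt M\ell+C\ell)/d\le C\sqrt J\,t_0$ values of $k$.

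Call a time \emph{ready} if every seller is on her equilibrium price with surplus
at most $C'\sqrt{\log\ell}$. Combine the last two bounds with \eqref{eq:near}, and
fix $J$ large. Then w.h.p.\ either $\bar\tau\le Jt_0$, or at least $t_0$ of the
times in $[t_0,(J-1)t_0]$ are ready.

\textbf{Step 3: experiments coincide.}
Fix a collusive vector $\bp^\dagger$. At a ready time, all indices of a seller lie
within $C'\sqrt{\log\ell}/\ell$ of one another, by Lemma~\ref{lem:basic}(a). Start
a trial of $k=C''\sqrt{\log\ell}$ periods, which succeeds if $\bp^\dagger$ is
charged during it.

Suppose that, for every $i$, the next $k$ shocks at $p_i^\dagger$ exceed a large
constant $C$, and the next $k$ shocks at each other price are below $-C$. Then a
use of $p_i^\dagger$ raises its index, and a use of any other price lowers its
index by at least $1/(Jt_0)$. If the constant $C''$ is large enough, every seller
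moves to $p_i^\dagger$ within the trial and stays there. So the trial succeeds with
probability at least $c^{k}=\ell^{-o(1)}$.

If $\bar\tau>Jt_0$, Step~2 provides at least $t_0/(k+1)$ disjoint trials. W.h.p.\
more than $\sqrt\ell$ of them then succeed, which is impossible. Hence
$\bar\tau\le Jt_0$ w.h.p., and the theorem holds with $C_M=JM$.\qed

\section{Proofs of Theorem~\ref{thm:pd} and Corollary~\ref{cor:cv}}

\textbf{Notation.}
Let $j$ denote the rival of $i$. Normalize $r_i(\lo,\lo)=0$, and write
$r_i(\lo,\hi)=U_i$, $r_i(\hi,\hi)=R_i$ and $r_i(\hi,\lo)=-S_i$. Thus $U_i>R_i>0$
and $S_i>0$. Let $K$ count the $(\hi,\hi)$ periods and $Q$ the $(\lo,\lo)$ periods.
Let $G_i$ count the periods in which $i$ charges $\lo$ and $j$ charges $\hi$. Then
$N_{i\hi}=K+G_j$ and $N_{i\lo}=Q+G_i$. Writing $1\pm\frac18$ for a factor in
$[\frac78,\frac98]$, we obtain from \eqref{eq:E1}
\begin{equation}\label{eq:account}
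\begin{aligned}
N_{i\hi}I_{i\hi}&=R_iK-S_iG_j+(1\pm\tfrac18)\,b_i(N_{i\hi}),\\
N_{i\lo}I_{i\lo}&=U_iG_i+(1\pm\tfrac18)\,b_i(N_{i\lo}).
\end{aligned}
\end{equation}
In particular $I_{i\lo}>0$, and the term $\beta$ in \eqref{eq:step} satisfies
\begin{equation}\label{eq:beta}
\beta\le\tfrac47I_{i\lo}(u)\quad\text{for every use of $\lo$ after time $u$.}
\end{equation}

Put $\eta=\frac12\min\{R_1,R_2,1\}$, and let $\tau_0$ be the first time both levels
are at most $\eta$. Seller $i$ charges $\hi$ only when $I_{i\hi}>0$, so
\eqref{eq:account} gives $G_j\le C(K+\ell)$. If $w_i>\eta$, it also gives
$N_{i\lo}\le C(G_i+\ell)$. Hence
\begin{equation}\label{eq:time}
G_1,G_2\le C(K+\ell)\ \text{ at all times},\qquad
t\le C(K+\ell)\ \text{ for }t\le\tau_0 .
\end{equation}

With two prices, the level is the index of the price the seller is not on. Suppose
a stint at $a$ ends with the surplus at $-\omega$, and let $a'$ be the other price.
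Then
\begin{equation}\label{eq:switch}
\text{the level falls by }\omega/N_{ia},\text{ and the next stint starts with
surplus }\omega N_{ia'}/N_{ia}.
\end{equation}
When Lemma~\ref{lem:basic} applies, $\omega\le C\sqrt{\log\ell}$. Finally, put
$\kappa=1/500$.

The next lemma bounds how often a seller returns to the low price while her rival
stays there.

\begin{lemma}\label{lem:slide}
Suppose that at time $u$, seller $y$ has level $w\in[\ell^{-\kappa},C]$, and she is
either on $\hi$ or has surplus at most $C\log\ell$. Suppose her rival charges $\lo$
in the next $m$ periods, where $u+m\le\ell^4$, and $w_y\ge0.9w$ at the start of
each of them. If $y$ charges $\hi$ in $m_\hi$ of these periods and $\lo$ in
$m_\lo$, then
\[
m_\lo\le C\,\frac{N_{y\lo}}{wN_{y\hi}}\,(m_\hi+\log\ell)+\frac{C\log\ell}{w^2},
\]
where the counts are evaluated at time $u$.
\end{lemma}

\begin{proof}
Assume $m_\lo\ge1$. Let $u'$ be the time just before her last use of $\lo$ in these
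periods, and put $w'=w_y(u')=I_{y\hi}(u')$.

Between $u$ and $u'$, the quantity $\Phi_{y\hi}(w')$ moves from at least
$N_{y\hi}(w-w')$ to zero, with increments at least $\varepsilon-C$. By
\eqref{eq:E2}, $N_{y\hi}(w-w')\le C(m_\hi+\log\ell)$.

The quantity $\Phi_{y\lo}(w')$ moves from at most $N_{y\lo}(w-w')+C\log\ell$ to a
nonnegative value. Since $I_{y\lo}(u)\le1.1w$ and $w'\ge0.9w$, \eqref{eq:beta}
shows that its increments are at most $\varepsilon-w/4$. Hence
\[
(m_\lo-1)w/4\le N_{y\lo}(w-w')+C\log\ell+C\sqrt{m_\lo\log\ell}.
\]
Combining the two estimates proves the lemma.
\end{proof}

We say that the sellers are \emph{locked in} if both charge $\hi$ in every period
after $\ell^3$.

\subsection*{Part I: collusion does not collapse late}

We prove that w.h.p.\ either the sellers are locked in, or $\tau_0\le\ell^3$ and
$K(\tau_0)\le\ell^{2.1}$.

\textbf{Step 1: the levels avoid the collusive profits.}
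Let $\tau_1$ be the first time $K\ge\ell^{1+10\kappa}$. By \eqref{eq:time}, either
$\tau_0$ or $\tau_1$ is at most the deterministic time $t_1=C\ell^{1+10\kappa}$. If
$\tau_0\le\tau_1$ there is nothing to prove, so suppose $\tau_1<\tau_0$.

Take the first $t_1$ shocks of seller $i$ at each of her two prices, and let $Z$ be
their average weighted by inverse variances. Then $Z$ is Gaussian with variance at
least $c/t_1$, and it is independent of the differences $\varepsilon_{ia}^k-Z$.
Adding a constant to all these shocks adds that constant to both of her indices,
and changes no price up to time $t_1$. So the event $\{\tau_1\le t_1\}$ and, on it,
the variable $w_i(\tau_1)-Z$ are determined by variables independent of $Z$. With
$\delta=\ell^{-1/2-10\kappa}$,
\begin{equation}\label{eq:anti}
\mathbb P\big(\tau_1\le t_1,\ |w_i(\tau_1)-R_i|\le2\delta\big)
\le C\delta\sqrt{t_1}\to0 .
\end{equation}
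From $\tau_1$ on, \eqref{eq:account} gives $w_i\le I_{i\hi}\le R_i+o(1)$ for both
sellers, and Lemma~\ref{lem:basic} applies.

\textbf{Step 2: a level above $R_i$ crosses it while the rival charges $\lo$.}
Fix $i$ with $w_i(\tau_1)>R_i+2\delta$, and let $\tau_2$ be the first time
$w_i<R_i+\delta$. Before $\tau_2$ we have $I_{i\hi}\ge R_i+\delta$. So
\eqref{eq:account} gives
$\delta N_{i\hi}+(R_i+S_i)G_j\le\frac98b_i(N_{i\hi})$. With \eqref{eq:time}, it
follows that on $[\tau_1,\tau_2)$
\begin{equation}\label{eq:neutral}
K\le C\ell/\delta^2,\qquad t\le CK,\qquad G_j\le CK\ell^{-5\kappa}.
\end{equation}
In particular $\tau_2\le C\ell/\delta^2$. By Lemma~\ref{lem:basic}(a), seller $i$
switches at least $c\delta\ell/\sqrt{\log\ell}\ge\ell^{0.4}$ times between $\tau_1$
and $\tau_2$.

A \emph{crossing} is a time $u\in[\tau_1,\tau_2)$ from which $j$ charges $\lo$
until $w_i<0.9w_i(u)$. We show that a crossing occurs w.h.p. Start a trial whenever
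$i$ begins a stint at $\lo$ in $[\tau_1,\tau_2)$ and no trial is in progress. The
stretches of time considered below contain no $(\hi,\hi)$ period and have
$w_i>\eta$. By \eqref{eq:time}, they end by time $C\ell/\delta^2$, so
\eqref{eq:E2} applies to them. Put $\rho=\ell^{3\kappa}$.

\emph{Case (a): $w_j\ge\ell^{-\kappa}$ at the start of the trial.}
By \eqref{eq:account} and \eqref{eq:neutral},
$N_{j\lo}\le C(\ell^\kappa G_j+\ell^{1+2\kappa})\le CK\ell^{-4\kappa}$. The index
$I_{i\lo}$ equals seller $i$'s previous level, which is at most $R_i+o(1)$. Since
$U_i>R_i$, \eqref{eq:account} gives $G_i\le CQ$, and so $N_{i\lo}\le CN_{j\lo}$.
Thus both sellers have $N_\lo/N_\hi\le C\ell^{-4\kappa}$. By \eqref{eq:switch},
every stint at $\lo$ that begins now or in the next $\rho$ periods starts with
surplus at most $1$.

Let $(x,y)=(j,i)$ if $j$ is on $\lo$, and $(x,y)=(i,j)$ otherwise. The trial
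succeeds if $x$ charges $\lo$ in the next $\rho$ periods. Consider two independent
events, each with probability at least $c$:
\begin{itemize}
\item the next shock of $y$ at $\lo$ is below $-C$, for a large constant $C$;
\item for every $m\ge1$, the next $m$ shocks of $x$ at $\lo$ add up to at least
$U_x-\frac12(U_x-R_x)m$.
\end{itemize}
On the first event, a use of $\lo$ by $y$ against $\lo$ ends her stint with
$\omega\ge1$. By \eqref{eq:switch}, she then has surplus at least $c\ell^{4\kappa}$
at $\hi$, which lasts more than $\rho$ periods. So $y$ charges $\lo$ at most once
in the trial. The second event then keeps the surplus of $x$ positive. Hence the
trial succeeds with probability at least $c$.

After a success, $x$ stays at $\lo$ until $w_y$ has fallen by a tenth. Indeed, up
to that point Lemma~\ref{lem:slide} gives, for $m\ge\rho$,
\[
m_\lo\le C\ell^{-3\kappa}(m+\log\ell)+C\ell^{2\kappa}\log\ell=o(m).
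\]
So the surplus of $x$ after $m$ periods is at least
$U_x(m-m_\lo)-w_xm-C\sqrt{m\log\ell}>0$. If $x=j$, this is a crossing. If $x=i$,
then $w_j$ falls by a tenth before the next trial, which can happen only
$O(\log\ell)$ times in Case~(a).

\emph{Case (b): $w_j<\ell^{-\kappa}$ at the start of the trial.}
While $j$ charges $\hi$, the surplus of $i$ has drift at least $c$. By
Lemma~\ref{lem:walk}(b), with probability at least $c$ her stint does not end
before it includes an $(\lo,\lo)$ period. The stint does end eventually. Just
before its last $(\lo,\lo)$ period, her surplus is at most $C\log\ell$, because by
\eqref{eq:E2} the rest of the stint lowers it by no more than this. So, with
probability at least $c$, there is a first time $u$ in the stint at which $j$ is on
$\lo$ and $i$ has surplus at most $C\log\ell$.

The trial succeeds if $u$ exists and $j$ charges $\lo$ in the next
$m_0=C_0\log\ell$ periods, where $C_0$ is a large constant. Since $w_jm_0\le1$, it
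suffices that the partial sums of her next $m_0$ shocks at $\lo$ are all at least
$1$. By Lemma~\ref{lem:walk}(a), the trial succeeds with probability at least
$c/\sqrt{\log\ell}$.

After a success, apply Lemma~\ref{lem:slide} with $y=i$. By \eqref{eq:neutral},
$N_{i\lo}\le CN_{i\hi}$. So $m_\hi\ge cm-C\log\ell$ until $w_i$ has fallen by a
tenth. The surplus of $j$ after $m\ge m_0$ periods is then at least
$U_jm_\hi-\ell^{-\kappa}m-C\sqrt{m\log\ell}$, which is positive if $C_0$ is large.
Thus $u$ is a crossing.

In both cases the trial is decided within $\rho+1$ switches of seller $i$. Unless a
crossing occurs, at least $\ell^{1/4}$ trials therefore take place. W.h.p.\ more
than $C\log\ell$ of them succeed, and this forces a crossing.

\textbf{Step 3: conclusion of Part I.}
A crossing takes $w_i$ below $R_i-\delta$ without any $(\hi,\hi)$ period. By
\eqref{eq:anti} and \eqref{eq:neutral}, w.h.p.\ at most $C\ell/\delta^2$ periods of
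$(\hi,\hi)$ precede the first time $u$ at which $w_i\le R_i-\delta$ for both
sellers. Apply Lemma~\ref{lem:lock} at this time, with
$\mathcal C=\{(\hi,\hi)\}$. Since
$C\ell/\delta^2+\delta^{-4}\log^5\ell<\ell^{2.1}$, w.h.p.\ the sellers are locked
in if $K(\ell^3)>\ell^{2.1}$. Otherwise \eqref{eq:time} gives
$\tau_0\le C\ell^{2.1}$ and $K(\tau_0)\le\ell^{2.1}$.

\subsection*{Part II: collusion forms after the levels have fallen}

Condition on the history up to $\tau_0$, and suppose that $K(\tau_0)\le\ell^{2.1}$.
Put $\Lambda=K(\tau_0)+\ell$. Let $\bar\tau$ be the time at which $\log^6\ell$
periods of $(\hi,\hi)$ have occurred after $\tau_0$. By Lemma~\ref{lem:lock} with
$\delta=\eta$, it suffices to show that $\bar\tau\le\ell^3$ w.h.p. All times below
are before $\bar\tau$.

\textbf{Step 1: drifts and counts.}
By \eqref{eq:time} and Lemma~\ref{lem:basic}, we have $\tau_0\le C\Lambda$, and
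after $\tau_0$ we have $N_{i\hi}\asymp\Lambda$ and $G_i\le C\Lambda$. Put
\[
\theta(t)=(\Lambda+\sqrt{\ell t})/t ,
\]
and let $C_1$ be a large constant. For $t\ge C_1\Lambda/2$ we have
$N_{i\lo}\ge t/2$, and so $I_{i\lo}\le C\theta(t)$.

Each seller $j$ is on $\lo$ at some time in $[C_1\Lambda/2,C_1\Lambda]$. At that
time $I_{j\hi}\le I_{j\lo}\le C/\sqrt{C_1}$. For large $C_1$, the first line of
\eqref{eq:account} then has two consequences. First,
\[
S_jG_i\ge R_jK+\tfrac78b_j(N_{j\hi})-C\Lambda/\sqrt{C_1}\ge c\Lambda .
\]
Second, $\frac78\sqrt{\gamma_j\ell/N_{j\hi}}\le S_j+C/\sqrt{C_1}$, so
$\beta\le\frac23S_j$ for all her later uses of $\hi$. By the first consequence,
$I_{i\lo}(t)\asymp\theta(t)$ for $t\ge C_1\Lambda$. At earlier times,
$I_{i\lo}\ge c\sqrt{\ell/\Lambda}$.

Let $J\ge4$ and $D\ge C_1$ be constants, chosen below in this order. Put
\[
h=D\sqrt{\Lambda/\ell},\qquad t^*_k=J^kh\Lambda\quad(k=0,1,2,3),\qquad
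\theta=\theta(t^*_0)=h^{-1}+Dh^{-3/2}.
\]
Then $h\ge D$, $1/h\le\theta\le2\sqrt D/h\le2\sqrt{\ell/\Lambda}$, and
$t^*_3=O(\ell^{2.65})$. On $[t^*_0,t^*_3]$, the error $\zeta$ in
Lemma~\ref{lem:basic} is $O(\sqrt{\log\ell}/\Lambda)=o(\theta)$. So
Lemma~\ref{lem:basic}(b) gives $w_i(t)\asymp\theta(t)$ there, with constants
independent of $J$ and $D$.

Since $\theta(Jt)\le\theta(t)/\sqrt J$, we can fix $J$ so that each level at least
halves during $[t^*_0,t^*_1]$ and again during $[t^*_1,t^*_2]$. Each seller then
switches many times in both intervals. From now on $c$ and $C$ may depend on $J$,
and we write $c_D$ and $C_D$ for constants that also depend on $D$.

On $[t^*_0,t^*_3]$ we have $N_{i\lo}/N_{i\hi}\asymp h$. By \eqref{eq:beta} and
Lemma~\ref{lem:basic}(b), when the rival charges $\lo$,
\begin{equation}\label{eq:drifts}
\begin{aligned}
&\text{a use of $\lo$ changes the surplus by }\varepsilon-d,
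&&d\asymp\theta;\\
&\text{a use of $\hi$ changes the surplus by }\varepsilon-d',
&&S_i/3\le d'\le C .
\end{aligned}
\end{equation}

\textbf{Step 2: both sellers keep experimenting.}
We claim that in any $m$ consecutive periods of $[t^*_1,t^*_3]$, the number $m_\hi$
of a seller's uses of $\hi$ satisfies
\begin{equation}\label{eq:rare}
m_\hi\le C\theta m/h+C\log^6\ell .
\end{equation}
Let $u$ be the start of the stint containing the first such use, and let $u'$ be
the time just before the last. Let $w$ and $w'$ be her levels at these times. We
drop the seller's subscript and evaluate counts at $u$.

The quantity $\Phi_\lo(w')$ moves from $N_\lo(w-w')$ to zero in at most $m$ steps,
each at least $\varepsilon-C\theta$. So $N_\lo(w-w')\le C\theta m+Ch\log\ell$. The
quantity $\Phi_\hi(w')$ moves from at most $N_\hi(w-w')+C\sqrt{\log\ell}$ to a
nonnegative value. Its steps are at most $\varepsilon-c$, except in at most
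$\log^6\ell$ periods of $(\hi,\hi)$, when they are at most $\varepsilon+C$. So
$m_\hi\le CN_\hi(w-w')+C\log^6\ell$, and \eqref{eq:rare} follows.

A stint at $\lo$ that begins after $t^*_1$ starts with surplus at most
$Ch\sqrt{\log\ell}$. Apply \eqref{eq:rare} to the rival, and take $D$ large. The
first $m$ periods of the stint then change the surplus by at most
\[
-c\theta m+C\theta m/h+C\log^6\ell+C\sqrt{m\log\ell}
\le-c\theta m/2+Ch\log^6\ell .
\]
Hence the stint lasts at most $m_1:=Ch^2\log^6\ell$ periods. By \eqref{eq:rare},
stints at $\hi$ last at most $C\log^6\ell$ periods. So, on $[t^*_2,t^*_3]$, each
seller begins a stint at $\hi$ in every $2m_1$ periods. She also uses $\hi$ fewer
than $\log^7\ell$ times in any $m_1$ periods.

\textbf{Step 3: the probability of a coincidence.}
Start a trial when seller 1 begins a stint at $\hi$ in $[t^*_2,t^*_3/2]$ and no
trial is in progress. It lasts $3m_1$ periods, and succeeds if it contains an
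$(\hi,\hi)$ period. Put $B=(\log\ell)^{1/3}$.

If seller 2 is also on $\hi$, the trial succeeds at once. Otherwise, let $u$ be the
time her stint at $\lo$ ends, at most $m_1$ periods later. Until then seller 1
faces $\lo$. With probability $1-o(1)$, her next $\log^7\ell$ shocks at $\hi$ all
exceed $-B$. By \eqref{eq:switch}, her stints at $\lo$ up to time $u$ then start
with surplus at most $CBh$. By \eqref{eq:drifts} and Lemma~\ref{lem:walk}(b), each
of these stints has conditional probability at most $e^{-cB}$ of raising the
surplus by more than $Bh$ before time $u$. There are fewer than $\log^7\ell$ of
them. So, with probability at least $1/2$, at time $u$ seller 1 is either on $\hi$,
which is a success, or on $\lo$ with surplus at most $CBh$. Condition on a history
of the second kind.

In period $u+1$, seller 1 charges $\lo$ and seller 2 charges $\hi$. With
probability at least $c$, seller 1's shock lies in $[0,1]$ and her stint continues.
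Let $k\ge1$ be the number of further periods after which it would end if seller 2
charged $\lo$ in all of them. By \eqref{eq:drifts}, $k\le CBh^2$ with conditional
probability at least $1/2$. Given the history up to $u$, the number $k$ depends
only on seller 1's shocks. Fix such a value of $k$. We bound from below the
probability that seller 2 returns to $\lo$ for exactly $k$ periods.

Let $w$ be seller 2's level at time $u$. By \eqref{eq:switch}, her surplus is at
most $C\sqrt{\log\ell}/D$. Period $u+1$ takes it to a Gaussian value $-\omega$,
whose mean is at most $C\sqrt{\log\ell}/D+C$ in absolute value. Fix $D$ large. Since
$B=o(\sqrt{\log\ell})$, the density of $\omega$ is at least $\ell^{-1/10}$ on any
interval of the form $[0,C_DB]$.

If $\omega>0$, she switches to $\lo$ with level $w-\omega/N_\hi$. Here and below,
counts are evaluated at time $u+1$. After $m$ uses of $\lo$ against $\lo$, her
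surplus is
\begin{equation}\label{eq:return}
(N_\lo+m)\,\omega/N_\hi-Y_m,\qquad Y_m=\sum_{l\le m}(d_l-\varepsilon_l).
\end{equation}
The $\varepsilon_l$ are her next shocks at $\lo$. The numbers
$d_l=w-\beta_l\in[0,C\theta]$ are determined at time $u$.

Require that $-\varepsilon_k\in[1,2]$, and that the walk with steps
$-\varepsilon_{k-1},\dots,-\varepsilon_1$ stays nonnegative and ends below
$C\sqrt k$. By Lemma~\ref{lem:walk}(a), this has probability at least $c/\sqrt k$.
It implies
\[
Y_k\ge1+\max_{0\le m<k}Y_m,\qquad Y_k\le C\theta k+C\sqrt k\le C_DBh .
\]
Given these shocks, require also that
$N_\lo\omega/N_\hi\in(Y_k-1,\,Y_k-\tfrac12)$. This confines $\omega$ to an interval
of length at least $c/h$ inside $[0,C_DB]$, and so has probability at least
$c\ell^{-1/10}/h$. Then \eqref{eq:return} is positive for all $m<k$. It is negative
for $m=k$, because $k\omega/N_\hi\le C_DB^2h^2/\Lambda=o(1)$. So the two stints end
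in the same period, and both sellers charge $\hi$ in the next one.

Each trial therefore succeeds with probability at least
$q=c_D\,\ell^{-1/10}B^{-1/2}h^{-2}$.

\textbf{Step 4: counting the trials.}
If $\bar\tau>t^*_3$, then by Step~2 at least $k_0=ch\Lambda/m_1$ trials take place.
Since $\Lambda\le2\ell^{2.1}$,
\[
qk_0\ge\Lambda h^{-3}\ell^{-1/10-o(1)}
=\ell^{3/2}\Lambda^{-1/2}\ell^{-1/10-o(1)}\ge\ell^{1/3}.
\]
W.h.p.\ more than $\log^6\ell$ of these trials succeed, which contradicts
$\bar\tau>t^*_3$. Hence $\bar\tau\le t^*_3\le\ell^3$ w.h.p. Together with Part~I,
this proves Theorem~\ref{thm:pd}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:cv}]
We have $\widehat A_{ij}=K/N_{i\hi}-G_i/N_{i\lo}$ and $A_i^\star=1-R_i/U_i$.
Suppose $\mathcal E$ holds and the sellers are locked in. Then
$K/N_{i\hi}=1-o(1)$ at time $T$. At time $T-1$ seller $i$ is on $\hi$, so
\eqref{eq:account} gives
\[
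U_iG_i/N_{i\lo}\le I_{i\lo}\le I_{i\hi}\le R_i+o(1).
\]
The last period changes neither $G_i$ nor $N_{i\lo}$, and the claim follows.
\end{proof}

\end{document}
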